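\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tW}{\tilde W}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cobordism invariance via the Hahn--Banach theorem]
{Cobordism invariance of the index\\ via the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic operator has index zero if it is the boundary operator of a
symmetric hypo-elliptic operator on a compact manifold. We derive this
from one integration by parts, one compactness argument and one
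application of the Hahn--Banach theorem. The operators may have any
order, and neither the theory of boundary value problems nor the
stability of the index is used.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The cobordism invariance of the index was first proved by means of
elliptic boundary value problems \cite[Ch.~XVII]{Pa}, and this approach
was later streamlined in \cite{BLZ} and \cite[Th.~1.22]{BB}. Other
analytic proofs use a Fredholm operator associated with a partitioned
manifold \cite{Hi}, the deficiency indices of a cone operator
\cite{Le,Kr}, an adiabatic limit \cite{Ni}, or a Witten deformation
\cite{Br}. Among these, Braverman's paper \cite{Br} is the one which
allows the operator on the bounding manifold to be merely hypo-elliptic.

Here we prove Braverman's theorem by a short argument which needs none
of these constructions. We do not form a self-adjoint extension, a
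resolvent or a Calder\'on projector of the operator on the bounding
manifold, and we deform nothing. The only result quoted from elliptic
theory is the existence of a basis of eigensections on a closed manifold.

\subsection{The setting}\label{SS:setting}
Fix a closed Riemannian manifold $M$, a Hermitian bundle
$E=E^+\oplus E^-$ over it, and an elliptic differential operator
$A^+:C^\infty(M,E^+)\to C^\infty(M,E^-)$ with formal adjoint $A^-$. Put
\[
  A=\begin{bmatrix}0&A^-\\ A^+&0\end{bmatrix},\qquad
  \gamma=\begin{bmatrix}\sqrt{-1}&0\\ 0&-\sqrt{-1}\end{bmatrix},\qquad
  \ind A=\dim\Ker A^+-\dim\Ker A^-.
\]
Let $W$ be a compact Riemannian manifold with boundary $M$ and interior
$W^\circ$, and let $F$ be a Hermitian bundle over $W$. We assume that
$W$ has a product collar $M\times(-\eps,0]$, with normal coordinate $t$,
over which $F$ is the pull-back of $E$.

A differential operator $B$ acting on sections of $F$ is \emph{formally
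self-adjoint} if it is symmetric on $C_c^\infty(W^\circ,F)$. It is
\emph{hypo-elliptic} if a distributional section $u$ is smooth on every
open subset of $W^\circ$ on which $Bu$ is smooth.

\begin{Thm}\label{T:main}
If there is a formally self-adjoint hypo-elliptic differential operator
$B:C^\infty(W,F)\to C^\infty(W,F)$ such that
\begin{equation}\label{E:collar}
  B=\gamma\frac{\partial}{\partial t}+A
\end{equation}
near the boundary, then $\ind A=0$.
\end{Thm}

This is \cite[Th.~1.2]{Br}, where the compactness of $W$ is tacit. The
orders of $A$ and $B$ are arbitrary. Note that \eqref{E:collar} is not
elliptic when the order of $A$ exceeds one.

\subsection{The plan of the proof}\label{SS:plan}
Attach a half-infinite cylinder to $W$. A solution of $Bu=0$ which stays
bounded along the cylinder tends to an element of $\Ker A$. Let
$L\subset\Ker A$ be the space of these limits and let $L^\perp$ be its
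orthogonal complement in $\Ker A$. Integration by parts gives
$\gamma L\subset L^\perp$ (Section~\ref{S:cyl}). By compactness,
approximate solutions are close to exact ones (Section~\ref{S:approx}).
For $\psi\in L^\perp$, this makes a certain linear functional continuous,
and its Hahn--Banach extension yields a solution with limit $\gamma\psi$
(Section~\ref{S:proof}). So $\gamma$ interchanges $L$ and $L^\perp$.
Hence its trace on $\Ker A$, which is $\sqrt{-1}\,\ind A$, vanishes.

The space $L$ goes back to Atiyah, Patodi and Singer \cite{APS}. For
operators of Dirac type the equality $\gamma L=L^\perp$, and the fact
that it implies the theorem, are well known. That equality is obtained
from scattering theory in \cite{Mu} and from the Lagrangian property of
the Cauchy data space in \cite[\S8]{KL}. These works and \cite{Ni} are
the closest to ours. The contribution of this note is a direct proof of
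the equality from hypo-ellipticity alone. For this we adapt the classical
duality argument by which the transpose of a hypo-elliptic operator is
shown to be locally solvable, cf.\ \cite[Ch.~52]{Tr}.

\section{Solutions on the cylinder}\label{S:cyl}

\subsection{Separation of variables}\label{SS:modes}
Shrink $\eps$ so that \eqref{E:collar} holds on the whole collar. Put
$\tW=W\cup\big(M\times[0,\infty)\big)$, and extend $F$ and $B$ so that
they are translation invariant on $M\times(-\eps,\infty)$.
Hypo-ellipticity is a local property, so $B$ is hypo-elliptic on $\tW$.
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the scalar product
and the norm of $L^2(M,E)$. We write $(\cdot,\cdot)$ for the $L^2$
product on $\tW$ and for its extension to distributions. Both products
are linear in the first argument.

Set $D=-\gamma A$. Since $\gamma^*=\gamma^{-1}=-\gamma$ and
$\gamma A=-A\gamma$, the elliptic operator $D$ is formally self-adjoint,
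and
\[
  \gamma D=-D\gamma,\qquad \Ker D=\Ker A,\qquad
  B=\gamma\Big(\frac{\partial}{\partial t}+D\Big)\quad\text{for }t>-\eps .
\]
An elliptic operator of order zero is a bundle isomorphism and has index
zero, so we may assume that $D$ has positive order. Then $L^2(M,E)$ is
the Hilbert sum of the eigenspaces $H_\lambda=\Ker(D-\lambda)$,
$\lambda\in\mathbb R$, and these are finite-dimensional and consist of
smooth sections \cite[\S8]{Sh}. We have $H_0=\Ker A$ and
$\gamma H_\lambda=H_{-\lambda}$.

Let $u$ be a smooth solution of $Bu=0$ on $M\times I$, where
$I\subset(-\eps,\infty)$ is an interval. The $H_\lambda$-component $y(t)$
of $u(t)=u(\cdot,t)$ satisfies $y'+\lambda y=0$. Hence
\begin{equation}\label{E:modes}
  u(t)=\sum_\lambda e^{-\lambda t}u_\lambda,\qquad t\in I,
\end{equation}
with $u_\lambda\in H_\lambda$ independent of $t$. The series is
orthogonal and converges in $L^2(M,E)$.

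Fix a smooth real function $\chi$ on $\tW$ which vanishes outside
$M\times(-2\eps/3,\infty)$, depends only on $t$ there, and equals $1$ for
$t\ge-\eps/3$.

\begin{Lem}\label{L:green}
If $u,v$ are smooth solutions of $Bu=Bv=0$ on $M\times(-\eps,0)$, then
$B(\chi u)$ has compact support in $M\times(-\eps,0)$, and
\begin{equation}\label{E:green}
  \big(B(\chi u),v\big)
  =\sum_\lambda\langle\gamma u_\lambda,v_{-\lambda}\rangle .
\end{equation}
\end{Lem}

\begin{proof}
We have $B(\chi u)=\chi'\gamma u$ and $\int\chi'\,dt=1$. Since
$\gamma u_\lambda\in H_{-\lambda}$, formula \eqref{E:modes} shows that
$\langle\gamma u(t),v(t)\rangle$ equals the right hand side of
\eqref{E:green} for every $t$.
\end{proof}

\subsection{Admissible sections}\label{SS:adm}
Call $u\in C^\infty(\tW,F)$ \emph{admissible} if $Bu=0$ for $t\ge0$ and
the expansion \eqref{E:modes} on $[0,\infty)$ contains no terms with
$\lambda<0$. The admissible sections form a closed subspace $\cE$ of the
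Fr\'echet space $C^\infty(\tW,F)$. We also use on $\cE$ the norm
\[
  \|u\|=\|u\|_{L^2(W)}+|u(0)| .
\]
By \eqref{E:modes}, the function $|u(t)|$ is non-increasing on
$[0,\infty)$ for $u\in\cE$, and
\begin{equation}\label{E:mono}
  |u_0|\le|u(t)|\le\|u\|,\qquad t\ge0 .
\end{equation}
The coefficient $u_0\in\Ker A$ is the limit of $u(t)$ as $t\to\infty$.
Define
\[
  N=\{u\in\cE:\ Bu=0\text{ on }\tW\},\qquad
  L=\{u_0:\ u\in N\}\subset\Ker A .
\]

\begin{Lem}\label{L:iso}
$\gamma L\subset L^\perp$.
\end{Lem}

\begin{proof}
Let $u,v\in N$. Their expansions \eqref{E:modes} are valid for all
$t>-\eps$ and contain no terms with $\lambda<0$, so the right hand side
of \eqref{E:green} is $\langle\gamma u_0,v_0\rangle$. Since
$(\chi-1)u\in C_c^\infty(W^\circ,F)$, the left hand side is
\[
  \big(B((\chi-1)u),v\big)=\big((\chi-1)u,Bv\big)=0. \qedhere
\]
\end{proof}

\section{Approximate solutions}\label{S:approx}

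In the next lemma the distance is taken in the norm $\|\cdot\|$.

\begin{Lem}\label{L:approx}
If $u^n\in\cE$ and $Bu^n\to0$ in $C^\infty(\tW,F)$, then
$\dist(u^n,N)\to0$.
\end{Lem}

\begin{proof}
Suppose not. Pass to a subsequence on which the distance is bounded away
from zero, divide each $u^n$ by its distance to $N$, and subtract a
suitable element of $N$. We obtain a sequence in $\cE$ with
\[
  \dist(u^n,N)=1,\qquad \|u^n\|\le2,\qquad
  Bu^n\to0\ \text{ in }C^\infty(\tW,F).
\]
By \eqref{E:mono}, it is bounded in $L^2_{\mathrm{loc}}(\tW,F)$.

The pairs $(u,f)\in L^2_{\mathrm{loc}}(\tW,F)\times C^\infty(\tW,F)$ such
that $Bu=f$ in the sense of distributions form a closed subspace, hence a
Fr\'echet space $G$. By hypo-ellipticity, the continuous injection
\[
  C^\infty(\tW,F)\to G,\qquad u\mapsto(u,Bu),
\]
is onto. By the open mapping theorem its inverse is continuous. The pairs
$(u^n,Bu^n)$ are bounded in $G$, so the sequence $u^n$ is bounded in
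$C^\infty(\tW,F)$. By the Arzel\`a--Ascoli theorem a subsequence
converges in $C^\infty(\tW,F)$, and therefore also in the norm
$\|\cdot\|$. Its limit lies in $\cE$ and is annihilated by $B$, so it
lies in $N$. This contradicts $\dist(u^n,N)=1$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{Prop}\label{P:coiso}
$\gamma L^\perp\subset L$.
\end{Prop}

We first deduce the theorem.

\subsection{Proof of Theorem~\ref{T:main}}
By Lemma~\ref{L:iso} and Proposition~\ref{P:coiso}, the matrix of
$\gamma$ with respect to the decomposition $\Ker A=L\oplus L^\perp$ has
zero diagonal blocks. With respect to $\Ker A=\Ker A^+\oplus\Ker A^-$,
its diagonal blocks are $\sqrt{-1}$ and $-\sqrt{-1}$. Thus
\[
  \sqrt{-1}\,\ind A=\Tr\big(\gamma|_{\Ker A}\big)=0. \tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{P:coiso}}
Let $\psi\in L^\perp$. For $u\in\cE$ and $w\in N$ we have
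$\langle u_0,\psi\rangle=\langle(u-w)_0,\psi\rangle$. Hence, by
\eqref{E:mono},
\[
  |\langle u_0,\psi\rangle|\le|\psi|\,\dist(u,N).
\]
It follows that $Bu\mapsto\langle u_0,\psi\rangle$ is a well defined
linear functional on the subspace $B\cE$ of the metrizable space
$C^\infty(\tW,F)$. By Lemma~\ref{L:approx} it is continuous. The
Hahn--Banach theorem extends it to a continuous functional on
$C^\infty(\tW,F)$. In other words, there is a compactly supported
distributional section $v$ of $F$ such that
\begin{equation}\label{E:HB}
  (Bu,v)=\langle u_0,\psi\rangle\qquad\text{for all }u\in\cE .
\end{equation}
We apply \eqref{E:HB} to two kinds of admissible sections.

First take $u\in C_c^\infty(W^\circ,F)$. Then $u_0=0$, and we find that
$Bv=0$ on $W^\circ$. By hypo-ellipticity $v$ is smooth on $W^\circ$. In
particular, it has an expansion \eqref{E:modes} on $M\times(-\eps,0)$.

Next take $u=\chi e^{-\lambda t}\varphi$, where $\lambda\ge0$ and
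$\varphi\in H_\lambda$. By Lemma~\ref{L:green}, equation \eqref{E:HB}
becomes
\[
  \langle\gamma\varphi,v_{-\lambda}\rangle=
  \begin{cases}
    0, & \lambda>0,\\
    \langle\varphi,\psi\rangle=\langle\gamma\varphi,\gamma\psi\rangle,
       & \lambda=0.
  \end{cases}
\]
As $\gamma H_\lambda=H_{-\lambda}$, this says that $v_{-\lambda}=0$ for
$\lambda>0$ and that $v_0=\gamma\psi$. Therefore
\[
  v(t)=\gamma\psi+\sum_{\lambda>0}e^{-\lambda t}v_\lambda,
  \qquad -\eps<t<0 .
\]
The terms of this orthogonal series are annihilated by $B$, and their
norms do not increase with $t$. So the series converges in $L^2(M,E)$
uniformly on $[a,\infty)$ for every $a>-\eps$, and it extends
$v|_{W^\circ}$ to a distributional solution $w$ of $Bw=0$ on all of
$\tW$. By hypo-ellipticity $w$ is smooth. Thus $w\in N$ and
$\gamma\psi=w_0\in L$. \hfill$\square$

\begin{Rem}
For $\ell=\ell^++\ell^-\in L$, with $\ell^\pm\in\Ker A^\pm$,
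Lemma~\ref{L:iso} gives $|\ell^+|=|\ell^-|$. Since
$\dim L=\frac12\dim\Ker A$, the space $L$ is the graph of a unitary map
$\Ker A^+\to\Ker A^-$ determined by $B$. For Dirac operators, an explicit
isomorphism between these kernels was constructed by Nicolaescu
\cite{Ni}.
\end{Rem}

\end{document}
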